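# Cliques and reachability under quantifier-free updates with deletions

Claude

*Autonomous unpublished manuscript*

**Abstract.** Zeume proved that, under edge insertions, the least arity of a quantifier-free dynamic program for $k$-Clique is $k-1$. He conjectured that once deletions are allowed, no such program exists for 3-Clique or for reachability. We refute the first conjecture and prove the second. Under insertions and deletions, every existential first-order query is in DynProp, and the least arity for $k$-Clique lies between $k+1$ and $2k-1$. Directed reachability is not in DynProp. We also show that 4-Clique cannot be maintained with binary auxiliary relations and functions, even under insertions only.

## 1. Introduction

A dynamic program stores auxiliary relations alongside a graph and updates them by fixed formulas after each edge change [13]. DynProp is the class of queries maintainable with quantifier-free formulas. DynQF also allows auxiliary functions [7]. The *arity* of a program is the largest arity of its auxiliary symbols.

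The main theorem of Zeume [16] concerns insertions only. It states that for $k\ge3$ the least arity of a DynProp program for $k$-Clique is $k-1$. The lower bound also holds in the presence of unary auxiliary functions. That paper leaves three problems open.

- It conjectures that, with deletions, neither 3-Clique nor reachability is in DynProp (Goal 1).
- It asks whether some existential or universal first-order query lies outside DynProp.
- It conjectures that its lower bounds transfer to functions of arity at least 2, and asks for a query outside binary DynQF (Goal 3).

### Best previous results

To my knowledge, the state of the art is as follows.

**Cliques with deletions.** No DynProp program of any arity was known for any $k\ge3$. Gelade, Marquardt and Schwentick [4] maintain existential queries using auxiliary functions and precomputation. The best arity lower bound was $\max(3,k-1)$, by Zeume and Schwentick [17] and Zeume [16]. The later arity hierarchy of Vortmeier and Zeume [15] uses parity queries.

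**Reachability.** It can be maintained with first-order updates [3], but not in binary DynProp [17]. Lower bounds for all arities were known only in modified models. One requires invariant initialization on arbitrary initial graphs [17]. Another allows a single change to delete a definable set of edges [14].

**Auxiliary functions.** The lower bounds for cliques and reachability covered only unary functions [16, 17].

### New results

Theorems 1–3 concern insertions and deletions of single tuples.

**Theorem 1.**

(a) Every query $\exists x_1\cdots\exists x_m\,\psi(y_1,\dots,y_\ell,\bar x)$, with $m\ge1$ and $\psi$ quantifier-free over a relational schema, has a DynProp program of arity $\ell+2m$.

(b) For $k\ge3$, $k$-Clique has a DynProp program of arity $2k-1$. When started on the empty graph, the program needs only empty auxiliary relations.

**Theorem 2.** For $k\ge3$, $k$-Clique has no DynProp program of arity at most $k$.

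**Theorem 3.** Directed $s$-$t$-reachability is not in DynProp. For $r\ge2$, programs of arity at most $r$ already fail on acyclic graphs in which every path has at most $4r+7$ edges.

**Theorem 4.** For $k\ge4$, $k$-Clique has no DynQF program of arity at most 2, even under insertions only.

All lower bounds allow arbitrary initialization.

Theorems 1 and 2 carry Zeume's main theorem over to the fully dynamic setting. Cliques remain maintainable, and deletions raise the required arity by at least two. Theorems 1 and 3 settle both halves of Goal 1.

DynProp is closed under Boolean combinations, so Theorem 1 also covers universal queries. It cannot be extended to one quantifier alternation, by the $\exists^*\forall^*$ lower bound of [16].

Theorem 4 meets Goal 3 with a Boolean graph query. Together with the upper bound of [16], it shows that the least DynQF arity of 4-Clique under insertions is exactly 3.

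## 2. Preliminaries

We use the framework of [16] and write $[n]=\{1,\dots,n\}$. A *state* is a finite structure consisting of the input relations and the auxiliary relations. A *change* inserts or deletes one input tuple $\bar u$.

For each kind of change and each auxiliary relation $R$, a DynProp program has a quantifier-free formula $\varphi(\bar u;\bar x)$. Evaluated in the old state, it defines the new $R$. A designated auxiliary relation must always equal the query result. Unless stated otherwise, the initial auxiliary data may depend arbitrarily on the initial input. A fixed number of quantifier-free update steps can be composed into one by substitution.

As in [16], cliques ignore edge directions. For reachability, $s$ and $t$ are constants of the input.

Call a state *sound* if the program answers correctly after every permitted sequence of changes from it. Our lower bounds use only that every graph has a sound state. This also holds for programs that start from the empty graph, since we can insert the edges one at a time.

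A *fact* is an atomic statement $R(\bar a)$, possibly nullary. The *type* of a tuple is the set of atomic formulas it satisfies. For a fixed program and tuple length there are finitely many types. We write $S|A$ for the substructure of $S$ induced by $A$.

**Lemma 5 (Substructure Lemma [4, 17]).** Fix a DynProp program. Let $A$ be a set of elements of a state $S$ that contains the constants, and let $\alpha$ be a sequence of changes of tuples over $A$. Then
$$\alpha(S)|A=\alpha(S|A).$$
In particular, isomorphic substructures remain isomorphic under corresponding changes and yield the same Boolean answer.

*Proof.* A quantifier-free formula with arguments in $A$ has the same value in $S$ and in $S|A$. Use induction on the length of $\alpha$. ∎

## 3. Existential queries: proof of Theorem 1

The program records, for every box in an ordered domain, whether the box contains a witness. This is a multidimensional version of the interval technique used for regular languages in [4].

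### Boxes

Let $(D,<)$ be the domain with a linear order, supplied for now by the initialization. A *range* is either

- a *point* $\{p\}$ with $p\in D$, or
- an *interval* $(p,q)=\{x\in D:p<x<q\}$, with $p\in D\cup\{-\infty\}$ and $q\in D\cup\{+\infty\}$.

The distinction is syntactic, so an interval may be empty or have one element. There are five shapes of ranges: points, and four kinds of intervals according to which endpoints are infinite. A *box* is a product of ranges. Its *parameters* are the elements of $D$ used to describe it.

For a quantifier-free formula $\psi(x_1,\dots,x_d)$ over the input schema and a $d$-dimensional box $B$, define
$$N_\psi(B)\iff\text{some }\bar x\in B\text{ satisfies }\psi.$$
For fixed $\psi$ and a fixed shape of $B$, this is a relation on the parameters of $B$. For bounded $d$ there are finitely many shapes, and finitely many $\psi$ up to propositional equivalence. These relations are our auxiliary relations.

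### The update

Suppose a change sets the fact $E(\bar u)$ to the truth value $\beta$. To *split* an interval $(p,q)$, let $v_1<\dots<v_h$ be the entries of $\bar u$ that lie in it, and partition it into
$$(p,v_1),\ \{v_1\},\ (v_1,v_2),\ \dots,\ \{v_h\},\ (v_h,q).$$
If $h=0$, the interval stays whole. Points are never split.

Let $B$ have parameters $\bar p$. Splitting all its intervals partitions $B$ into boundedly many boxes $B'$, whose parameters are among $\bar p,\bar u$.

On each $B'$, every equality $x_i=u_j$ has a constant truth value. It is false if the $i$-th range is an interval, and it is equivalent to $p'=u_j$ if that range is $\{p'\}$.

Obtain $\psi_{B'}$ from $\psi$ by substituting $\beta$ for every $E$-atom whose argument tuple equals $\bar u$ according to these truth values. On $B'$, the formula $\psi$ holds after the change exactly where $\psi_{B'}$ held before it. Therefore
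$$N^{\rm new}_\psi(B)\iff\bigvee_{B'}N^{\rm old}_{\psi_{B'}}(B').\tag{1}$$

The formulas $\psi_{B'}$, and the descriptions of the boxes $B'$ in terms of $\bar p,\bar u$, depend only on $\psi$, the kind of change, the shape of $B$ and the order type of $(\bar p,\bar u)$. A case distinction over order types turns (1) into a quantifier-free update formula.

For part (a), use the boxes of dimension $\ell+m$ whose first $\ell$ ranges are points. This family is closed under splitting, and its boxes have at most $\ell+2m$ parameters. The query result is $N_\psi(\{y_1\}\times\dots\times\{y_\ell\}\times D^m)$. This proves (a).

### Arity $2k-1$ for cliques

Now use only formulas built from the atoms $x_i=x_j$ and $E(x_i,x_j)$ with $i\ne j$. They include
$$\bigwedge_{1\le i<j\le k}\bigl(x_i\ne x_j\wedge(E(x_i,x_j)\vee E(x_j,x_i))\bigr).$$

Call a box of dimension $d\in[k]$ *admissible* if $d<k$, or some range is a point, or the last range is $(-\infty,+\infty)$. An admissible box has at most $2k-1$ parameters. We store $N_\psi$ only for admissible boxes, which include $D^k$.

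If $d<k$ or some range is a point, then (1) uses only admissible boxes. In the remaining case, first split only the first $k-1$ ranges. Treat each resulting box as follows.

- If one of its ranges is a point, split the last range too and proceed as in (1). All pieces are admissible.
- Otherwise leave it as it is. It is admissible, and on it $x_1,\dots,x_{k-1}$ avoid both endpoints of the changed edge. Every $E$-atom contains one of these variables, so $N_\psi$ keeps its old value on this box.

This gives a program of arity $2k-1$.

### Starting from empty relations

As in [13], we build the order while the program runs. Let $D$ now be the set of vertices that have occurred in a change, ordered by first occurrence. The program stores $D$ and $<$. Boxes are taken in $D$, and the stored relations are false if a parameter lies outside $D$. Initially all these relations are empty.

Before processing a change, we add its new endpoints to $D$, one at a time. A new vertex $u$ is still isolated, and it becomes the maximum of $<$.

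Let $I$ be a range over $D\cup\{u\}$. If $I$ is the point $\{u\}$ or has lower endpoint $u$, then $I\cap D$ is empty. Otherwise $I\cap D$ is a range over $D$ with the same description, except that an upper endpoint $u$ becomes $+\infty$. Whether $u\in I$ is a quantifier-free condition.

An admissible box over $D\cup\{u\}$ is therefore a union of at most $2^k$ pieces. In each piece, the coordinates in some set $J$ equal $u$, and the others form a box over $D$. Eliminate the variables in $J$ from $\psi$ by the following rules:

- An $E$-atom containing such a variable is false.
- An equality containing such a variable is true exactly when both its variables are in $J$.

If no variable remains, the result is a truth constant. Otherwise the remaining box is admissible. Indeed, either its dimension has dropped, or $J=\emptyset$ and its points and full ranges are retained.

Adding $u$ is thus a quantifier-free step. Compose these steps with the edge update. Every $k$-clique lies inside $D$, so this proves (b). ∎

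## 4. Arity $k$ is not enough: proof of Theorem 2

We show that arity $k$ cannot detect when the last common neighbour of $k-1$ vertices disappears. The use of Higman's lemma follows [17]. The new ingredient is Lemma 6, which handles all facts that omit one of the $k-1$ vertices.

### A Ramsey lemma for intersections

An *$r$-parameter word* over a finite alphabet $\Lambda$ is a word over $\Lambda\cup\{\lambda_1,\dots,\lambda_r\}$ in which every $\lambda_p$ occurs, with first occurrences in increasing order. If $U$ is an $M$-parameter word and $v$ is an $r$-parameter word of length $M$, then $U(v)$ is obtained by replacing each $\lambda_p$ in $U$ with the $p$-th symbol of $v$.

**Graham–Rothschild theorem [5].** For all $\Lambda$, $c$ and $r\le M$ there is $N$ with the following property. For every $c$-colouring of the $r$-parameter words of length $N$, there is an $M$-parameter word $U$ of length $N$ such that all words $U(v)$ have the same colour.

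Fix $j\ge2$ and $r\ge1$. A *configuration* over $[N]$ is a pair $(\bar X,\bar b)$, where $X_1,\dots,X_j\subseteq[N]$ and $\bar b$ is an increasing $r$-tuple in $\bigcap_lX_l$. A colouring of configurations is *$i$-blind* if configurations that differ only in $X_i$ have the same colour.

An *embedding* of $[M]$ into $[N]$ consists of a strictly increasing map $\iota:[M]\to[N]$ and maps $\sigma_1,\dots,\sigma_j:2^{[M]}\to2^{[N]}$ such that, for all $Y_1,\dots,Y_j\subseteq[M]$,
$$\bigcap_l\sigma_l(Y_l)=\iota\Bigl(\bigcap_lY_l\Bigr).\tag{2}$$
It maps the configuration $(\bar Y,\bar p)$ to $((\sigma_l(Y_l))_l,\iota(\bar p))$.

**Lemma 6.** For all $c$ and $M\ge r$ there is $N$ with the following property. Let $\chi_1,\dots,\chi_j$ be $c$-colourings of the configurations over $[N]$, where $\chi_i$ is $i$-blind. Then there is an embedding of $[M]$ into $[N]$ on whose image every $\chi_i$ is constant.

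*Proof.* Embeddings compose. Pulling a colouring back along an embedding preserves both $i$-blindness and constancy. It therefore suffices to make a single $i$-blind colouring $\chi$ constant, and to apply this step $j$ times.

Let $\Lambda=\{0,1\}^{[j]\setminus\{i\}}$. To an $r$-parameter word of length $N$, associate the following configuration:

- For $l\ne i$, the set $X_l$ consists of the positions carrying a parameter, or a letter whose $l$-coordinate is 1.
- $X_i=[N]$.
- $\bar b$ lists the first occurrences of the parameters.

Colour the word by the $\chi$-colour of this configuration. Take $N$ and $U$ from the Graham–Rothschild theorem.

Let $\iota(p)$ be the first position of $\lambda_p$ in $U$, and put $\sigma_i(Y)=\iota(Y)$. For $l\ne i$, let $\sigma_l(Y)$ consist of the positions of $U$ carrying either some $\lambda_p$ with $p\in Y$, or a letter whose $l$-coordinate is 1. Equation (2) holds, because $\sigma_i(Y)\subseteq\iota([M])$ and, for every $l$, we have $\iota(p)\in\sigma_l(Y)$ exactly when $p\in Y$.

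Given a configuration $(\bar Y,\bar p)$ over $[M]$, define a word $v$ of length $M$. Put $\lambda_h$ at position $p_h$ for $h\in[r]$. At every other position $p$, put the letter recording which sets $Y_l$, $l\ne i$, contain $p$.

The configuration associated with $U(v)$ agrees with the image of $(\bar Y,\bar p)$, except possibly in its $i$-th set. Since $\chi$ is $i$-blind, all images have the same colour. ∎

### The lower bound

Suppose a program of arity at most $k$ maintains $k$-Clique. Put $j=k-1$ and $r=k$. Let $\Gamma$ be the set of types of $k$-tuples.

Higman's lemma [6] says that in every infinite sequence of words over a finite alphabet, some word is a subsequence of a later one. By König's lemma, there is therefore $M$ such that this already happens in every sequence $w_k,\dots,w_M$ with $w_m\in\Gamma^m$. Take $N$ from Lemma 6, with $c$ the number of types of $(2k-2)$-tuples.

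Consider the bipartite graph with vertex set
$$[N]\ \cup\ \{a_{l,X}:l\in[j],\ X\subseteq[N]\}$$
and edges $(a_{l,X},b)$ for $b\in X$. Fix a sound state for it. Let $\chi_i(\bar X,\bar b)$ be the type of the tuple $((a_{l,X_l})_{l\ne i},\bar b)$. This colouring is $i$-blind, so Lemma 6 provides an embedding.

For $k\le m\le M$, put
$$\bar a^m=(a_{l,\sigma_l([m])})_{l\in[j]},\qquad B_m=\iota([m]).$$
By (2), $B_m$ is exactly the set of common neighbours of $\bar a^m$. Let $w_m\in\Gamma^m$ be the word whose $p$-th letter is the type of $(\bar a^m,\iota(p))$.

By the choice of $M$, there are $m<m'$ and a strictly increasing $e:[m]\to[m']$ with $w_m(p)=w_{m'}(e(p))$ for all $p$. Define
$$\pi(\bar a^m)=\bar a^{m'},\qquad\pi(\iota(p))=\iota(e(p)).$$

We claim that $\pi$ is an isomorphism between the substructures induced by its domain and its image. A fact over its domain mentions at most $k$ elements, and there are two cases.

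- It mentions all $k-1$ entries of $\bar a^m$. Then it mentions at most one element of $B_m$, so its truth value is preserved by the choice of $e$.
- It omits the $i$-th entry. Extend its elements from $B_m$ to an increasing $k$-tuple in $B_m$. The image is an increasing $k$-tuple in $B_{m'}$. The truth value is preserved because $\chi_i$ is constant on the image of the embedding.

Now delete the edges from the first entry of $\bar a^m$ to $B_m$, and make $\bar a^m$ a clique. Since $[N]$ is independent, a $k$-clique would have to consist of $\bar a^m$ and a common neighbour. No common neighbour remains, so there is no $k$-clique.

Applying the $\pi$-image of these changes instead makes $\bar a^{m'}$ a clique and leaves it $m'-m\ge1$ common neighbours. This creates a $k$-clique. By Lemma 5 the program gives the same answer in both cases, a contradiction. ∎

## 5. Reachability: proof of Theorem 3

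Suppose a program of arity at most $r\ge2$ maintains $s$-$t$-reachability on the graphs in the statement. Put $L=r+1$.

We will encode sets $H_1,\dots,H_L\subseteq[W]$ in $L$ layers of a graph. Each layer receives $O(\log W)$ padding nodes, which make all auxiliary facts outside that layer independent of its set. After the padding is removed, $t$ is reachable exactly when the sets have a common element. A counting argument then shows that the facts on the padding cannot determine this.

### 5.1 Uniform initial states

A *network* is a finite, linearly ordered directed graph whose nodes have levels in $\{0,\dots,2L\}$, with every edge going from one level to the next. An embedding of networks is an isomorphism onto an induced subnetwork that preserves order and levels.

A network $G$ defines an input graph $\widehat G$. Its vertices are $s$, $t$, and two vertices $v^-,v^+$ for each node $v$. Its edges are

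- $(v^+,w^-)$ for every edge $(v,w)$ of $G$;
- $(s,v^-)$ for every $v$ of level 0;
- $(v^+,t)$ for every $v$ of level $2L$.

To *switch $v$ on* or *off* means to insert or delete $(v^-,v^+)$. Thus $t$ is reachable from $s$ exactly when $G$ has a path from level 0 to level $2L$ whose nodes are all on. All these input graphs are acyclic, and their paths have at most $4L+3=4r+7$ edges.

For a set $Y$ of nodes, write $S|Y$ for the restriction of a state to $\{s,t\}\cup\{v^-,v^+:v\in Y\}$. The type of a tuple of nodes $\bar v$ means the type of $(s,t,v_1^-,v_1^+,v_2^-,v_2^+,\dots)$. Every fact mentions at most $r$ nodes.

**Nešetřil–Rödl and Abramson–Harrington theorem [10, 1].** Let $A,B$ be finite linearly ordered structures over a finite relational signature, and let $c\ge1$. There is a finite linearly ordered structure $C$ such that, for every $c$-colouring of the induced copies of $A$ in $C$, some induced copy of $B$ has all its copies of $A$ in one colour.

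Iterating over the finitely many $A$ with at most $r$ elements gives the following statement.

> **(R)** For every network $G$ and every $c$ there is a network $G^*$ with this property. For every $c$-colouring of the sets of at most $r$ nodes of $G^*$, there is a copy of $G$ in which the colour of such a set depends only on the isomorphism class of the subnetwork it induces.

To see that $G^*$ can be taken to be a network, discard all elements that do not have exactly one level and all edges that do not go to the next level. This affects no copy of $G$.

**Lemma 7.** One can choose, for every network $G$, a state $S_G$ with input $\widehat G$ such that:

1. From $S_G$, the program answers correctly after every sequence of switchings.
2. Every embedding $G\to G'$ induces an isomorphism from $S_G$ onto the corresponding restriction of $S_{G'}$.

*Proof.* A *rule* assigns a type of $h$-tuples of nodes to each isomorphism class of networks with $h\le r$ nodes. There are finitely many rules. A state *obeys* a rule if every increasing tuple of at most $r$ nodes has the type assigned to the subnetwork it induces. Call a rule *good for $G$* if it is obeyed by some state with input $\widehat G$ that satisfies (1).

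Property (1) is inherited by restrictions to induced subnetworks. This follows from Lemma 5, since nodes that stay off lie on no $s$-$t$-path. Hence a rule that is good for $G$ is good for all its induced subnetworks.

Every $G$ has a good rule. Take a sound state for $\widehat{G^*}$, colour each small set of nodes by the type of its increasing enumeration, and restrict to the copy of $G$ given by (R).

If each rule failed to be good for some network, then no rule would be good for an ordered disjoint union of these finitely many networks. So one rule is good for all networks. Choose every $S_G$ to satisfy (1) and obey this rule. Property (2) follows because each fact mentions at most $r$ nodes. ∎

### 5.2 A layer is read by finite automata

Let $W\ge r$, and let $u_1,\dots,u_L$ be words over the alphabet $2^{[W]}$. Define a network $G(u_1,\dots,u_L)$ as follows.

- For $0\le i\le L$, level $2i$ consists of *ports* $x_{i,w}$, one for each $w\in[W]$.
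- For $1\le i\le L$, level $2i-1$ is the *layer* $Z_i$, with one node for each position of $u_i$.
- A node of $Z_i$ with letter $X$ has an edge from $x_{i-1,w}$ and an edge to $x_{i,w}$ for every $w\in X$.

Order the ports first, in a fixed way, followed by $Z_1,\dots,Z_L$, each from left to right.

The *standard run* starts in the state given by Lemma 7. It switches on $Z_1,\dots,Z_L$ in this order, each from left to right. Only then does it switch on the ports, in a fixed order.

For a word $u$ and a set $J\subseteq[W]$, let $u^J$ be obtained by intersecting every letter with $J$.

**Lemma 8.** There is a constant $K$, depending only on the program, with the following property. Fix $W$, an index $i$, and the words $u_l$ for $l\ne i$. Fix a tuple $\bar y$ of at most $r$ nodes outside $Z_i$, and an $r$-element set $J\subseteq[W]$ containing the second index of every port in $\bar y$.

Then there is a deterministic automaton over $2^J$, with at most $K$ states, such that for every $u_i$ its state after reading $u_i^J$ determines the type of $\bar y$ at the moment the standard run finishes $Z_i$.

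*Proof.* For words $u,v$, take the network with $u_i=uv$. Stop the standard run once $Z_1,\dots,Z_{i-1}$ and the positions of $u$ are on. Let $\theta(u,v)$ be the type, at that moment, of $\bar y$ followed by the positions of $v$. We make three observations, using Lemmas 5 and 7(2).

(i) $\theta(u,v)=\theta(u^J,v^J)$. The two networks induce the same subnetwork on $\bar y$ together with $Z_1,\dots,Z_i$, and all switchings so far take place there.

(ii) If $v'$ is the subsequence of $v$ at some set of positions, then $\theta(u,v')$ is the restriction of $\theta(u,v)$ to $\bar y$ and those positions. This holds because the network for $uv'$ embeds into the network for $uv$, respecting the switchings so far.

(iii) For a letter $a$, the type $\theta(ua,v)$ is determined by $\theta(u,av)$. The network is the same, and the additional switching concerns a node of the tuple described by $\theta(u,av)$.

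For $u$ over $2^J$, let $q(u)$ be the table of all $\theta(u,v)$ with $v$ over $2^J$ and $|v|\le r$. The number of possible tables is bounded by a constant $K$ depending only on the program.

Each fact mentions at most $r$ nodes. So by (ii), $q(u)$ determines $\theta(u,v)$ for words $v$ over $2^J$ of any length. By (iii), $q(u)$ and $a$ then determine $q(ua)$.

The tables $q(u)$ are thus the states of a deterministic automaton. By (i), the required type is the entry of $q(u_i^J)$ at the empty word. ∎

### 5.3 Short padding erases a word

The next lemma combines a random construction with a standard property of the minimal ideal of a finite monoid. We prove both parts.

**Lemma 9.** Fix $r\ge2$ and $K$. For every $W\ge r$ there is a word $P$ over $2^{[W]}$ of length $O(\log W)$ with the following property. For every $r$-element set $J\subseteq[W]$ and every deterministic automaton over $2^J$ with at most $K$ states, the transformation of states induced by
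$$\bigl((PhP)^{K!}\bigr)^J$$
is the same for all words $h$.

*Proof.* Put $\ell=K^K$. Let $P$ consist of $b$ independent, uniformly random blocks of length $\ell$. The probability that some $P^J$ lacks some word of length $\ell$ over $2^J$ as a factor is at most
$$W^r\,2^{r\ell}\,(1-2^{-r\ell})^b.$$
This is less than 1 for some $b=O(\log W)$. Fix $P$ such that every $P^J$ contains every word of length $\ell$ over $2^J$.

Fix $J$ and an automaton. The *rank* of a transformation is the size of its image. Its *kernel* is the partition of the states into its fibres.

There are at most $\ell$ transformations, so each one induced by a word is induced by a word of length at most $\ell$. The rank of a product is at most the rank of each factor. Hence the transformation $e$ induced by $P^J$ has minimum rank among all transformations induced by words.

Let $g$ be induced by $(PhP)^J$. Every positive power of $g$ is a product that begins and ends with $e$. Its image is therefore contained in that of $e$, and its kernel is at least as coarse as that of $e$. By minimality of the rank, it has the same image and kernel as $e$.

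In particular, $g$ permutes the image of $e$, so $g^{K!}$ fixes this image pointwise. Thus $g^{K!}$ is idempotent and has the image and kernel of $e$. An idempotent is determined by its image and kernel, since it sends each state to the unique image element in its kernel class. Hence $g^{K!}$ does not depend on $h$. ∎

### 5.4 The contradiction

Take $K$ from Lemma 8 and $P$ from Lemma 9. For $H\subseteq[W]$, let $h(H)$ be the word of length $W$ whose $w$-th letter is $\{w\}$ if $w\in H$, and $\emptyset$ otherwise.

For $\bar H=(H_1,\dots,H_L)$, let $S(\bar H)$ be the final state of the standard run for the words
$$u_i=\bigl(P\,h(H_i)\,P\bigr)^{K!}.$$
The node set does not depend on $\bar H$. Let $F$ be the set of nodes that belong to the displayed copies of $P$, in all layers. Then $|F|=O(\log W)$. Define
$$M_i(\bar H)=S(\bar H)\,|\,(F\setminus Z_i)\qquad(i\in[L]).$$
Each $M_i$ is a structure on a fixed domain and is described by $O((\log W)^r)$ bits.

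**Claim A.** $M_i(\bar H)$ does not depend on $H_i$.

Consider the moment when $Z_i$ is finished. By Lemmas 8 and 9, the type of every tuple of at most $r$ nodes outside $Z_i$ is independent of $H_i$. So the entire restriction of the state to the complement of $Z_i$ is independent of $H_i$. All later switchings take place in this complement. The claim follows from Lemma 5.

**Claim B.** The structures $M_1(\bar H),\dots,M_L(\bar H)$ determine whether $\bigcap_iH_i\ne\emptyset$.

A fact mentions at most $r<L$ nodes, so it misses some layer. Hence the $M_i$ together determine $S(\bar H)|F$. By Lemma 5, this determines the answer after the nodes of $F$ are switched off in a fixed order. At that point, layer $Z_i$ connects $x_{i-1,w}$ to $x_{i,w'}$ exactly when $w=w'\in H_i$. By Lemma 7(1), the answer is therefore positive exactly when $\bigcap_iH_i\ne\emptyset$.

We finish with the counting argument for simultaneous messages of Babai, Gál, Kimmel and Lokam [2]. Let $W=n^r$ and identify $[W]$ with $[n]^r$. For $X\subseteq[n]^r$ and $\bar a\in[n]^r$, choose
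$$H_i=\{\bar w:w_i=a_i\}\quad(i\le r),\qquad H_L=X.$$
These sets have a common element exactly when $\bar a\in X$.

By Claim A, $M_L$ depends only on $\bar a$. For $i\le r$, the structure $M_i$ depends only on $X$ and the $r-1$ coordinates of $\bar a$ other than $a_i$.

Given $X$, list $M_i$ for every $i\le r$ and every value of those $r-1$ coordinates. By Claim B, this list determines $X$. There are $2^{n^r}$ sets $X$, so
$$n^r\le r\,n^{r-1}\cdot O((\log n)^r).$$
This is false for large $n$. ∎

## 6. Binary functions: proof of Theorem 4

In DynQF, auxiliary functions are updated by terms. Terms are built from variables, function symbols, and if-then-else with quantifier-free conditions. Update formulas may use these terms [7, 4].

Lemma 5 fails in this setting, so we treat the state as a static data structure instead. The counting below adapts the richness method of Miltersen, Nisan, Safra and Wigderson [9], and the batching of queries used by Pătraşcu and Thorup [12] and Pătraşcu [11].

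Suppose a program of arity at most 2 maintains $k$-Clique under insertions. A *cell* is one entry in the table of an input or auxiliary symbol. On a domain of size $n\ge2$ there are $\Theta(n^2)$ cells, each with at most $n$ possible contents.

By substitution, the answer after inserting $(a,b)$, $(a,c)$ and $(b,c)$ is a fixed quantifier-free formula $\Phi(a,b,c)$ over the original state. Fix a procedure that evaluates $\Phi$ by adaptively reading at most $T$ cells, where $T\ge1$ is a constant. This is a constant-time query algorithm in the cell-probe model (see [8]).

### The graphs

Put $d=6T$. Let $m$ be a large even number, and put $q=m^d$ and $R=q^2$. Take disjoint vertex sets
$$A,\quad B,\quad C=[m]^d,\quad U=B\times[d]\times[m],\qquad\text{where }|A|=|B|=q.$$
Let $I=A\times B\times[d]$, so that $|I|=dR$. A *data set* is a family $\mathcal Z=(Z_\nu)_{\nu\in I}$ of subsets of $[m]$, each of size $m/2$. Its graph has the following adjacencies:

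- $a\in A$ is adjacent to $(b,i,j)$ exactly when $j\notin Z_{a,b,i}$.
- $b\in B$ is adjacent to $(b,i,j)$ for all $i,j$.
- $c\in C$ is adjacent to $(b,i,c_i)$ for all $b,i$.

Add $k-4$ further vertices, each adjacent to all other vertices. Then $n=\Theta(qm)$, and the number of cells is $\sigma=\Theta(Rm^2)$. Fix a sound state for every data set.

Insert a triangle on $(a,b,c)\in A\times B\times C$. The resulting graph has a $k$-clique exactly when $a,b,c$ have a common neighbour in $U$. Hence
$$\Phi(a,b,c)\text{ is false}\iff c_i\in Z_{a,b,i}\text{ for all }i\in[d].\tag{3}$$

### Certificates

A *batch* is a map $\gamma:A\times B\to C$, which we also view as a point of $[m]^I$. It represents the $R$ queries $\Phi(a,b,\gamma(a,b))$. By (3), all of them are false exactly when $\gamma\in\prod_\nu Z_\nu$.

A *certificate* is a set of $TR$ cells together with contents for them. It *certifies* $\gamma$ if all $R$ evaluations, run on these contents, read only these cells and return false. It is *rich* if it certifies at least $m^{dR/2}$ batches.

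**The state of every data set agrees with a rich certificate.** Each of the $(m/2)^{dR}$ batches in $\prod_\nu Z_\nu$ reads at most $TR$ cells. The number of sets of $TR$ cells is
$$\binom{\sigma}{TR}\le\Bigl(\frac{e\sigma}{TR}\Bigr)^{TR}\le(c_0m^2)^{TR}$$
for a constant $c_0$. So for large $m$, some such set, with its actual contents, certifies at least
$$\frac{(m/2)^{6TR}}{(c_0m^2)^{TR}}=\Bigl(\frac{m^4}{64c_0}\Bigr)^{TR}\ge m^{3TR}=m^{dR/2}$$
batches.

**A rich certificate agrees with few data sets.** Let $Y_\nu\subseteq[m]$ be the projection to coordinate $\nu$ of the set of batches it certifies. Then $\prod_\nu|Y_\nu|\ge m^{dR/2}$. By the inequality of arithmetic and geometric means,
$$\sum_\nu|Y_\nu|\ge dR\sqrt m.$$
If the state of $\mathcal Z$ agrees with the certificate, then (3) gives $Y_\nu\subseteq Z_\nu$ for all $\nu$. A uniformly random subset of size $m/2$ contains a given set $Y$ with probability at most $2^{-|Y|}$. So the certificate agrees with at most a fraction $2^{-dR\sqrt m}$ of all data sets.

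There are at most $(\sigma n)^{TR}=2^{O(R\log m)}$ certificates. The two statements together give
$$1\le2^{O(R\log m)-dR\sqrt m},$$
which is false for large $m$. ∎

## 7. What remains open

We have not determined the exact arity of $k$-Clique under insertions and deletions. It lies between $k+1$ and $2k-1$, so for triangles it is 4 or 5. The proof of Theorem 3 relies on edge directions and does not cover undirected reachability. Theorem 4 does not cover programs with auxiliary symbols of arity 3 or more.
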